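\documentclass[prb,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\bv}{{\bf v}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\ex}{{\bf e}_x}
\newcommand{\cG}{{\cal G}}
\newcommand{\cL}{{\cal L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Normal and superfluid fractions of disordered nonequilibrium quantum fluids in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the normal and superfluid fractions, $f_n$ and $f_s$, of a condensate with gain and loss in a weak bounded random potential of amplitude $\delta$. For vector potentials below a threshold of order $\sqrt\delta$, we prove that the superfluid stiffness decays exponentially with the sample size, in every dimension. Upper and lower bounds show that the decay rate is of order $\sqrt\delta$. The lost superfluid is not replaced by a normal component: for vector potentials comparable to the threshold, $f_n=O(\delta^2)$. The sum $f_s+f_n$ is then close to zero, and it returns close to one well above the threshold. The proofs apply to the full generalized Gross-Pitaevskii equation, without a phase-only approximation or a truncated expansion in the disorder.
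\end{abstract}
\maketitle

\section{Introduction}

Condensates of microcavity polaritons persist only through a balance of pumping and decay~\cite{review}. Their particle number is not conserved, so a static potential creates sources, sinks and steady currents. Whether such a fluid is superfluid has therefore been examined through its response to a vector potential ${\bf A}=A\ex$. For homogeneous systems with noise, this was done by Keeling~\cite{keeling} and by Wachtel et al.~\cite{wachtel}.

For an inhomogeneous condensate, two responses are in use. One is the shift of the frequency $\omega$, modeled on the equilibrium stiffness~\cite{leggett,fisher}. The other is the change of the mean current:
\begin{equation}
f_s(A)=\frac{\omega(A)-\omega(0)}{A^2},\qquad
f_n(A)=\frac{\langle j_x(A)\rangle-\langle j_x(0)\rangle}{\langle n\rangle A}.
\label{defs}
\end{equation}
Here $n=|\psi|^2$, ${\bf j}={\rm Im}\,\psi^*\nabla\psi$, and $\langle\cdot\rangle$ is the spatial average. A sample without reflection symmetry can have a term in $\omega$ that is linear in $A$. We therefore also use the symmetrized stiffness
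\begin{equation}
\bar f_s(A)=\tfrac12\,[f_s(A)+f_s(-A)] .
\end{equation}

Janot et al.~\cite{janot,eastham} computed $f_s$ to second order in a Gaussian random potential. They found a correction that grows as $L^{4-d}$ with the sample size $L$, and predicted that the stiffness vanishes for $d<4$. On the basis of simulations in $d=2$ they proposed the law $f_s\sim e^{-(L/L_s)^2}$. Gladilin and Wouters~\cite{gw} then computed both quantities in Eq.~(\ref{defs}) numerically. They found that $f_s+f_n\ne1$ and that either term can be negative. In their random potentials, $f_s$ fell to zero while $f_n$ stayed near zero.

A related line of work keeps only the phase of the field. The Cole-Hopf transformation then maps a disordered oscillatory medium to the Anderson problem~\cite{sakaguchi,blasius}, and Moroney and Eastham~\cite{moroney} used this to predict synchronization of polariton lattices. In that picture $A$ becomes the imaginary vector potential of Hatano and Nelson~\cite{hatano}, to which localized states are insensitive. The corresponding flat part of the effective Hamiltonian is known for scalar equations~\cite{sznitman,armstrong}. Rigorous work on systems with amplitude dynamics has treated localized inhomogeneities~\cite{kollar}. The scalar results do not carry over to the condensate by perturbation. The neglected terms have a fixed size, the effect in question is exponentially small in $L$, and the full equation has no maximum principle.

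Here we determine the large-$L$ behavior of both fractions for the full equation with weak bounded disorder. We prove that $\ln(1/\bar f_s)$ is of order $L$ in every dimension, including $d\ge4$. For bounded disorder this excludes a Gaussian law in $L$ as the asymptotic form. We also prove that the violation of $f_s+f_n=1$ seen in Ref.~\onlinecite{gw} becomes almost complete in large samples, however weak the disorder. Section~\ref{sec:model} derives an exact response identity. Section~\ref{sec:random} states and proves the main theorem, and Sec.~\ref{sec:regular} treats periodic potentials.

\section{Model}\label{sec:model}

We use the generalized Gross-Pitaevskii equation~\cite{wc,kb} with uniform pumping, in the units of Ref.~\onlinecite{gw}:
\begin{equation}
i\partial_t\psi=\left[-(\nabla-iA\ex)^2+|\psi|^2+V+i\Gamma(|\psi|^2)\right]\psi,\qquad
\Gamma(n)=c\,\frac{1-n}{1+\nu n}.
\label{ggpe}
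\end{equation}
The parameters $c>0$ and $\nu\ge0$ are arbitrary, and $\nu=0$ is the model of Ref.~\onlinecite{janot}. We put $\alpha=c/(1+\nu)$. The sample is a $d$-dimensional torus of side $L$, with points $\bx=(x,\dots)$, and functions on it are regarded as periodic functions on $\mathbb R^d$.

The letter $C$ and the symbol $O(\cdot)$ stand for constants that depend only on $d,c,\nu$ and, later, on the single-site distribution. They never depend on $L$ or on the amplitude of $V$. We say that $y$ has \emph{exponent} $b$ if $e^{-bx}y$ is periodic.

Three standard facts about elliptic equations are used~\cite{gt,pinsky}.
\begin{itemize}
\item[(E1)] If $y>0$ solves $\Delta y+{\bf b}\cdot\nabla y+q_0y=0$ on $\mathbb R^d$, with $|{\bf b}|\le\kappa$ and $|q_0|\le\kappa^2$, then $|\nabla\ln y|\le C\kappa$. This is Harnack's inequality combined with interior estimates on the scale $1/\kappa$.
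\item[(E2)] If a bounded $y$ solves $-\Delta y+{\bf b}\cdot\nabla y+q_0y=f$, with $|{\bf b}|\le1\le q_0\le3$, then $\|y\|_{C^1}\le C\|f\|_\infty$.
\item[(E3)] For bounded periodic coefficients, $\Delta+{\bf b}\cdot\nabla+q_0$ has exactly one eigenvalue with a positive eigenfunction of exponent $b$. This principal eigenvalue is simple and increases with $q_0$. The adjoint operator has the same principal eigenvalue at exponent $-b$.
\end{itemize}

\subsection{Stationary states}

We consider states without vortices or winding, $\psi=e^{r+i\theta-i\omega t}$ with $r$ and $\theta$ periodic. With $n=e^{2r}$ and $\bv=\nabla\theta-A\ex$, Eq.~(\ref{ggpe}) becomes
\begin{align}
(2-\Delta)r&=\omega-1-V-|\bv|^2+|\nabla r|^2-(n-1-2r),\label{re}\\
\nabla\cdot(n\bv)&=n\Gamma(n).\label{im}
\end{align}
Let $\Lambda(A)$ be the principal eigenvalue of $\alpha^{-2}\Delta+V$ at exponent $\alpha A$. By (E3), $|\Lambda(A)-A^2|\le\|V\|_\infty$.

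\begin{proposition}\label{p1}
There are $\eps_0,\eps_1>0$, independent of $L$, such that the following holds whenever $\|V\|_\infty\le\eps^2$, $|A|\le\eps$ and $\eps\le\eps_0$. Up to a global phase, Eqs.~(\ref{re}) and (\ref{im}) have exactly one solution with $\|r\|_{C^1}\le\eps_1$. It is spectrally stable, and
\begin{equation}
|\bv|\le C\eps,\qquad \|r\|_{C^1}\le C\eps^2,\qquad
|\omega-1-\Lambda(A)|\le C\eps^3,\qquad |\langle j_x\rangle|\le C\eps^5 .
\label{bounds}
\end{equation}
\end{proposition}

The fractions (\ref{defs}) always refer to this state. We prove the bounds and existence here. Uniqueness and stability are proved in the next two subsections.

\emph{Bounds.} Put $Y=\exp[-\alpha(\theta-Ax+\alpha r)]$, which has exponent $\alpha A$. Given Eq.~(\ref{re}), substitution shows that Eq.~(\ref{im}) is equivalent to
\begin{equation}
\alpha^{-2}\Delta Y+(V+R/\alpha)Y=(\omega-1)Y,\qquad
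R=\Gamma+\alpha(n-1)-(1+\alpha^2)(2\bv+\alpha\nabla r)\cdot\nabla r .
\label{ch}
\end{equation}
Let $N_r=\|r\|_{C^1}\le\eps_1$ and $N_v=\|\bv\|_\infty$. Since $\Gamma+\alpha(n-1)=O(r^2)$, we have $\|R\|_\infty\le CN_r(N_r+N_v)$. By (E3), $|\omega-1-\Lambda(A)|\le\|R\|_\infty/\alpha$.

Applying (E1) to $Y$ gives $N_v\le C(\eps+N_r+\sqrt{N_rN_v})$, and hence $N_v\le C(\eps+N_r)$. Applying (E2) to Eq.~(\ref{re}) then gives $N_r\le C(\eps^2+N_r^2)$. For small $\eps_1$ this forces $N_r\le C\eps^2$, and the first three bounds follow.

For the current, write $\langle j_x\rangle=\langle(n-1)v_x\rangle+A\langle n-1\rangle$. Equation~(\ref{im}) gives $\langle n\Gamma\rangle=0$, so $\langle n-1\rangle=O(\eps^4)$. It also gives
\[
\alpha(n-1)=-\nabla\cdot\bv-2\bv\cdot\nabla r+O(\eps^4).
\]
Since $\bv$ is curl-free, $\langle v_x\nabla\cdot\bv\rangle=0$ and $\langle|\nabla\bv|^2\rangle=\langle(\nabla\cdot\bv)^2\rangle=O(\eps^4)$. Thus $\langle v_x\,\bv\cdot\nabla r\rangle=-\langle r\,\nabla\cdot(v_x\bv)\rangle=O(\eps^5)$, which proves the last bound.

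\emph{Existence.} Take periodic $(r,\bv)$ with $\|\bv\|_\infty\le K_v\eps$ and $\|r\|_{C^1}\le K_r\eps^2$. For small $\eps$ they give $|R|\le\eps^2$. Solve Eq.~(\ref{ch}) for the principal pair $(Y,\omega)$. Then $|\omega-1|\le C\eps^2$ and $|\nabla\ln Y|\le C\eps$, with $C$ independent of $K_v$ and $K_r$.

Next solve Eq.~(\ref{re}) for a new $r$, keeping the old $(r,\bv)$ on the right. The new $r$ has $C^1$ norm at most $C(1+K_v^2)\eps^2$. Define the new $\bv$ as $-\alpha^{-1}\nabla\ln Y-\alpha\nabla r$, with the new $r$. If we choose $K_v$, then $K_r$, and then $\eps_0$, this continuous compact map preserves the set we started from. Schauder's theorem gives a fixed point, which is a solution.

\subsection{Response of the frequency}

Write $\Delta_nf=n^{-1}\nabla\cdot(n\nabla f)$ and $a=-n\Gamma'(n)=\alpha+O(\eps^2)$. Small changes $s$ of $r$ and $\phi$ of $\theta$ evolve as $\partial_t\phi=-\cL_1$ and $\partial_ts=\cL_2$, where
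\begin{equation}
\cL_1=(2n-\Delta_n)s+2\bv\cdot\nabla\phi,\qquad
\cL_2=-\Delta_n\phi-2\bv\cdot\nabla s-2as .
\end{equation}
As in phase reduction theory~\cite{kuramoto}, we use the adjoint zero mode $(p,u)$. It is a periodic solution of
\begin{equation}
\nabla\cdot\bF=0,\quad \bF=n(\nabla u+2p\bv),\qquad
(2n-\Delta_n)p=2(a-\Gamma)u-2\bv\cdot\nabla u .
\label{adj}
\end{equation}
Our analysis rests on the fact that this mode is positive for every $L$. More precisely, Eq.~(\ref{adj}) has a solution with
\begin{equation}
u>0,\qquad|\nabla\ln u|\le C\eps,\qquad p=mu,\qquad\|m-\alpha\|_{C^1}\le C\eps^2 .
\label{pos}
\end{equation}

To prove this, take a periodic $m$ with $\|m-\alpha\|_{C^1}\le\eps$ and define
\begin{equation}
\cG=\Delta_n-2m\bv\cdot\nabla .
\end{equation}
Since $\cG1=0$, (E3) gives a positive periodic $u$ with $\nabla\cdot[n(\nabla u+2mu\bv)]=0$. By Eq.~(\ref{im}), this equation reads
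\[
\Delta_nu+2m\bv\cdot\nabla u+2(m\Gamma+\bv\cdot\nabla m)u=0 .
\]
Hence $|\nabla\ln u|\le C\eps$ by (E1), and $|\Delta_nu|\le C\eps^2u$. With $p=m'u$, the last of Eqs.~(\ref{adj}) becomes
\[
(2n-\Delta_nu/u)\,m'-\Delta_nm'-2\nabla\ln u\cdot\nabla m'=2\alpha+O(\eps^2).
\]
By (E2), its solution satisfies $\|m'-\alpha\|_{C^1}\le C\eps^2\le\eps$. The map $m\mapsto m'$ is continuous and compact, and a fixed point gives Eq.~(\ref{pos}).

Equation~(\ref{adj}) and the product rule give two identities, valid for arbitrary $s$, $\phi$ and $f$:
\begin{align}
n(p\cL_1+u\cL_2)&=\bF\cdot\nabla\phi-\nabla\cdot\bQ,\qquad
\bQ=n\,(u\nabla\phi+p\nabla s-s\nabla p+2us\bv),\label{id}\\
nu\,\cG f&=\nabla\cdot(nu\nabla f)-\bF\cdot\nabla f .\label{gen}
\end{align}
Note that $|\bF|\le C\eps u$. We write $\langle f\rangle_p=\int npf/\int np$.

\begin{proposition}\label{p2}
Let $(V,A)$ and $(V',A')$ satisfy the assumptions of Proposition~\ref{p1}, and let $p,\bF$ belong to the first state. Then
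\begin{equation}
\omega'-\omega=\langle V'-V\rangle_p+g\,(A'-A)+[1+O(\eps)]\,\langle|\bv'-\bv|^2\rangle_p
+O\!\left(\|V'-V\|_\infty^2/\eps\right),
\qquad g=-\frac{\int F_x}{\int np}.
\label{master}
\end{equation}
\end{proposition}

\emph{Proof.} Put $s=r'-r$, $\phi=\theta'-\theta-(A'-A)x$, $\tilde\omega=\omega'-\omega$ and $\tilde V=V'-V$. Subtracting the stationary equations gives
\begin{equation}
\cL_1=\tilde\omega-\tilde V-|\nabla\phi|^2+O(s^2+|\nabla s|^2),\qquad
\cL_2=2\nabla s\cdot\nabla\phi+O(s^2).
\label{diff}
\end{equation}
By Eq.~(\ref{bounds}), $|\nabla\phi|\le C\eps$ and $|s|+|\nabla s|+|\tilde\omega|\le C\eps^2$. Let $\varpi>0$ be a periodic weight with $|\nabla\ln\varpi|\le C\eps$. Multiplying the first equation by $n\varpi s$ and integrating gives
\begin{equation}
\int\varpi\,(s^2+|\nabla s|^2)\le C\int\varpi\left[(\tilde\omega-\tilde V)^2+\eps^2|\nabla\phi|^2\right].
\label{weighted}
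\end{equation}

Let $X=\langle|\nabla\phi|^2\rangle_p$ and $\Sigma=\langle s^2+|\nabla s|^2\rangle_p$. Integrating Eq.~(\ref{id}) over the torus yields
\[
\tilde\omega=\langle\tilde V\rangle_p+\frac{\int\bF\cdot\nabla\phi}{\int np}+X+O(\sqrt{X\Sigma}+\Sigma).
\]
The second term is $O(\eps\sqrt X)$. It equals $g(A'-A)$ because $\nabla\cdot\bF=0$. Together with Eq.~(\ref{weighted}) for $\varpi=u$, this gives first $|\tilde\omega|\le C(\|\tilde V\|_\infty+\eps\sqrt X)$ and then $\Sigma\le C(\|\tilde V\|_\infty^2+\eps^2X)$. Substituting back proves Eq.~(\ref{master}). \hfill$\square$

The proof used only the bounds (\ref{bounds}), and it has three consequences.

First, take $V'=V$ and $A'=A$ and exchange the two states. This gives $X=0$ and $\tilde\omega=0$, and then $s=0$. The state is therefore unique.

Second, $\omega(A)$ is strictly convex, and $g=g(A)$ is the slope of a supporting line. Thus $f_s(A)=g(0)/A+{}$a positive term. In a weak potential, a negative or divergent $f_s$ can come only from $g(0)/A$. This makes precise the qualitative account of the discontinuity at $A=0$ given in Ref.~\onlinecite{gw}.

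Third, $np$ varies over the torus by a factor of at most $Ce^{C\eps L}$, while $\langle|\bv'-\bv|^2\rangle\ge(A'-A)^2$. Hence, for every weak potential,
\begin{equation}
\bar f_s(A)\ge C^{-1}e^{-C\eps L},\qquad 0<|A|\le\eps .
\label{lower}
\end{equation}

\subsection{Stability}

Suppose that $\Omega\phi=-\cL_1$ and $\Omega s=\cL_2$, with ${\rm Re}\,\Omega\ge0$ and complex periodic $(s,\phi)\ne0$. We show that this is the global phase mode.

\emph{Small $|\Omega|$.} Use norms with weight $u$. As in Eq.~(\ref{weighted}), $\|s\|_{H^1}\le C(\|\Omega\phi\|+\eps\|\nabla\phi\|)$. Multiplying Eq.~(\ref{id}) by $\phi^*$ gives
\[
\Omega\int np|\phi|^2+\int nu|\nabla\phi|^2+\int\phi^*\bF\cdot\nabla\phi
=O\big(\|s\|_{H^1}(\|\Omega\phi\|+\|\nabla\phi\|)\big).
\]
Multiplying by $|\Omega|$ and taking moduli shows that $\|\Omega\phi\|^2\le C(|\Omega|+\eps^2)\|\nabla\phi\|^2$. The term with $\bF$ is imaginary, so the real part gives $\|\nabla\phi\|^2\le C(|\Omega|^{1/2}+\eps)\|\nabla\phi\|^2$. For $|\Omega|\le1/C$ it follows that $\nabla\phi$, $\Omega\phi$ and $s$ vanish.

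\emph{Large $|\Omega|$.} The functions $z_\pm=s\pm i\phi$ obey
\[
\pm i\Omega z_\pm=(-\Delta_n\mp2i\bv\cdot\nabla)z_\pm+(n\mp ia)(z_++z_-).
\]
In $L^2(n\,d\bx)$, the numerical range of the differential operator lies within $O(\eps^2)$ of the positive half-line, by Eq.~(\ref{im}). Pair each equation with $z_\pm$. The imaginary parts give $({\rm Re}\,\Omega+\alpha/2)\|z_\pm\|\le C\|z_\mp\|$, so the two norms are comparable and ${\rm Re}\,\Omega\le C$. The real parts then give $|{\rm Im}\,\Omega|\le C$.

\emph{Intermediate $|\Omega|$.} For the uniform state, the Fourier symbol has determinant $\Omega^2+2\alpha\Omega+k^2(k^2+2)$. This does not vanish for ${\rm Re}\,\Omega\ge0$ and $1/C\le|\Omega|\le C$, so the inverse is bounded from $L^2$ to $H^1$, uniformly in $L$. The actual operator differs by terms of order at most one with coefficients $O(\eps)$, and is also invertible. This completes the proof of Proposition~\ref{p1}.

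\section{Random potentials}\label{sec:random}

Let $L$ be an integer and divide the torus into unit cells. On cell $j$ we take $V=-U=-\delta\xi_j$. The $\xi_j$ are independent, with a common density on $[0,1]$ that is bounded above and below by positive constants. The sign of $V$ is a convention, since adding a constant only shifts $\omega$. Constants written $C_\delta$ may also depend on $\delta$.

\begin{theorem}
For any $d\ge1$, $c>0$ and $\nu\ge0$ there are $\delta_0>0$ and $C$ with the following property. Let $0<\delta\le\delta_0$ and $A_0=\sqrt\delta/C$. For all sufficiently large $L$, with probability at least $1-C_\delta L^{-2}$, the bounds
\begin{equation}
|f_s(A)|\le\frac{e^{-\sqrt\delta L/C}}{|A|},\qquad
\bar f_s(A)\ge e^{-C\sqrt\delta L},\qquad
|f_n(A)|\le\frac{C\delta^{5/2}}{|A|}
\label{main}
\end{equation}
hold simultaneously for all $0<|A|\le A_0$. For $\sqrt\delta\le|A|\le\eps_0$, on the other hand, every sample satisfies
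\begin{equation}
|f_s(A)-1|+|f_n(A)|\le C\left(\delta/A^2+|A|\right).
\label{depin}
\end{equation}
\end{theorem}

By the Borel-Cantelli lemma, Eq.~(\ref{main}) holds almost surely for all large $L$. For $1/L\le|A|\le A_0$, which includes a twist $AL$ of order one, $\ln(1/\bar f_s)$ thus lies between two constant multiples of $\sqrt\delta L$. At fixed $A$ in this range,
\begin{equation}
\lim_{L\to\infty}f_s=0,\qquad\limsup_{L\to\infty}|f_s+f_n|\le C\delta^{5/2}/|A| .
\end{equation}
The last bound is $O(\delta^2)$ at $A=A_0$. Equation~(\ref{depin}) shows that the scale $\sqrt\delta$ of the threshold cannot be improved.

Equation~(\ref{depin}) follows from Eq.~(\ref{bounds}) with $\eps=|A|$. From now on $\eps^2=2\delta$. The second and third bounds in Eq.~(\ref{main}) then follow from Eqs.~(\ref{lower}) and (\ref{bounds}). For the first bound it is enough to show that
\begin{equation}
|g(\pm A_0)|\le e^{-\sqrt\delta L/C},
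\label{goal}
\end{equation}
because convexity places every difference quotient of $\omega$ on $[-A_0,A_0]$ between these two slopes. We therefore fix $A=A_0$ or $A=-A_0$, and take $L$ large depending on $\delta$.

By Eq.~(\ref{gen}), $nu$ is the stationary density of the diffusion generated by $\cG$, and $-\bF$ is its probability current. So $g$ measures how fast this diffusion winds around the torus. We show that it is held by rare regions of high potential, and that one such region dominates. The probabilistic ingredients adapt the rare-region argument of Lifshitz~\cite{lifshitz}, Agmon's decay estimate~\cite{agmon}, Kesten's path counting~\cite{kesten} and Wegner's averaging~\cite{wegner}.

\subsection{Two local inequalities}

Put $E=1-\omega$, $E_+=\max(E,0)$ and $P=|\bv|^2+|\nabla r|^2$, and define
\[
\Theta_\pm=\theta-Ax+\alpha r\pm Mr^2 .
\]
Equations (\ref{re}) and (\ref{im}) give exactly
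\[
\Delta_n\Theta_\pm=\Gamma+(\alpha\pm2Mr)(n-1+E-U+P)\pm2M|\nabla r|^2 .
\]
Since $\Gamma+\alpha(n-1)=O(r^2)$ and $r(n-1)\ge r^2$, a large constant $M$ ensures that $\pm[\Gamma+(\alpha\pm2Mr)(n-1)]\ge0$. We then take $\delta_0$ so small that $|2Mr|\le\alpha/4$ and $m\ge7\alpha/8$.

If $E>0$, we obtain $\Delta_n\Theta_+\ge\frac34\alpha(E+P)-\frac54\alpha U$. Multiply this by $n\chi^2$, where $\chi$ is a cutoff in a cube of side $\ell_0$. Integrating by parts and using $|\nabla\Theta_+|^2\le CP$ gives
\begin{equation}
E_+\le C\big(\ell_0^{-2}+\max_{\rm cube}U\big).
\label{Eb}
\end{equation}

For $\Theta\equiv\Theta_-$, the drift in $\cG$ contributes $-2m|\bv|^2+O(|\bv||\nabla r|)$, with a constant independent of $M$. For large $M$, therefore,
\begin{equation}
\cG\Theta\le2\alpha E_+-\tfrac12\alpha U-\tfrac14\alpha P .
\label{lyap}
\end{equation}
Let $H>0$, $\Psi=K^{-1}\ln H$ and $Z=e^{\sigma\Theta+\Psi}$. Choose a small constant $\sigma\le1$ and then a large constant $K\ge1$. Young's inequality gives
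\[
\frac{\cG Z}{Z}=\sigma\cG\Theta+\cG\Psi+|\sigma\nabla\Theta+\nabla\Psi|^2
\le\sigma\cG\Theta+\tfrac14\sigma\alpha P+\Delta\Psi+K|\nabla\Psi|^2 .
\]
With Eq.~(\ref{lyap}), and constants $0<K_1\le1$ and $K_2>0$, this becomes
\begin{equation}
\frac{\cG Z}{Z}\le\frac1K\left(\frac{\Delta H}{H}-K_1U+K_2E_+\right).
\label{super}
\end{equation}
A supersolution of an ordinary Schr\"odinger equation thus gives a supersolution for $\cG$, with no remainder.

\subsection{Rare regions}

Set $\ell=(\ln L)^{3/(4d)}$, $\ell_0=(\ln L)^{7/(8d)}$, $D=(\ln L)^2$ and $N=\lceil(\ln L)^{1/3}\rceil$. Tile the torus in two ways by boxes made of cells. \emph{Large} boxes have sides between $\ell$ and $2\ell$. \emph{Small} boxes have sides between $k_0$ and $2k_0$, where $k_0$ is a large constant.

A box is \emph{good} if the average of $\xi$ over it is at least half its expectation. By Hoeffding's inequality, this fails with probability at most $e^{-{\rm volume}/C}$. A large box that is not good is called a \emph{source}. The following events hold with probability $1-O(L^{-2})$.

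(R1) \emph{Some cube of side $\ell_0$ has $\xi\le\ell_0^{-2}$ throughout.} Each of $L^{d-o(1)}$ disjoint cubes has this property with probability $L^{-o(1)}$. Such a cube contains a source, and Eq.~(\ref{Eb}) gives $E_+\le C\ell_0^{-2}\ll\ell^{-2}$.

(R2) \emph{No ball of radius $\exp[(\ln L)^{1/2}]$ meets more than $N$ sources.} The probability of failure is at most $L^d\exp\{N[C(\ln L)^{1/2}-(\ln L)^{3/4}/C]\}$.

(R3) \emph{Every path in $\mathbb R^d$ from $\bx$ to ${\bf y}$, with $|\bx-{\bf y}|\ge D$, has length at least $|\bx-{\bf y}|/C$ inside good small boxes.}

To prove (R3), cut the path into pieces that stop on first reaching distance $D$ from their starting points. Each piece visits a self-avoiding chain of $N'=\lfloor D/(Ck_0)\rfloor$ adjacent small boxes. There are at most $L^d3^{dN'}$ such chains. Call a box safe if it and all its neighbors are good. Any set of boxes contains a fraction $5^{-d}$ with pairwise disjoint neighborhoods. The probability that some chain is more than half unsafe is therefore at most
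\[
L^d\,3^{dN'}2^{N'}\big(3^de^{-k_0^d/C}\big)^{N'/(2\cdot5^d)}\le L^de^{-N'}
\]
for large $k_0$. Otherwise each piece crosses $N'/(2\cdot5^d)$ disjoint good neighborhoods, with length at least $k_0$ in each. This proves (R3).

On a good box with sides at most $2\ell'$, splitting $f$ into its mean and the rest and using Poincar\'e's inequality gives
\[
\int f^2\le C\int\big(\ell'^2|\nabla f|^2+\delta^{-1}Uf^2\big).
\]
Let $\chi_s$ and $\chi_g$ be the indicators of the sources and of the good small boxes. Summing over each tiling and averaging the two results, we find on $L^2(\mathbb R^d)$
\begin{equation}
{\cal H}\equiv-\Delta+K_1U-K_2E_++\chi_s\ \ge\ (\ell^{-2}+\delta\chi_g)/C .
\label{form}
\end{equation}

Label the sources in $\mathbb R^d$, including their periodic copies, by $j$. In each, choose periodically a cell with center $\bx_j$. Let $H_j$ be ${\cal H}^{-1}$ applied to the indicator of this cell. Then
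\begin{equation}
e^{-C(1+|\bx-\bx_j|)}\le H_j(\bx)\le e^{CD-\sqrt\delta\,|\bx-\bx_j|/C}.
\label{Hb}
\end{equation}
The lower bound follows by comparison with $(2-\Delta)^{-1}$.

For the upper bound, let $\vartheta(\bx)$ be $\sqrt\delta/C$ times the infimum, over paths from $\bx_j$ to $\bx$, of the length spent in good small boxes. Then $|\nabla\vartheta|^2\le\delta\chi_g/C^2$. Test the equation for $H_j$ against $e^{2\vartheta}H_j$, first truncating $\vartheta$ at a finite level. Equation~(\ref{form}) gives $\|e^\vartheta H_j\|_{L^2}\le C\ell^2$. Local elliptic estimates and (R3) then give the upper bound.

\subsection{A global supersolution}

Let $\mu(b)$ be the principal eigenvalue of $\cG$ at exponent $b$. We show that, with $\kappa=\sqrt\delta/C$,
\begin{equation}
\mu(b)\le e^{-D/2}\qquad\text{for }|b|\le\kappa/4 .
\label{mu}
\end{equation}

By Eq.~(\ref{super}), $Z_j=e^{\sigma\Theta}H_j^{1/K}$ satisfies $\cG Z_j\le\chi_sZ_j$. For a radius $\varrho_j\ge D$, define
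\[
W_j=\min\left\{e^{\sigma\Theta(\bx_j)},\ e^{C_1\varrho_j}Z_j\right\}.
\]
Use Eq.~(\ref{Hb}) and $|\nabla\Theta|\le C$. For a large constant $C_1$, the first entry is strictly the smaller one on $|\bx-\bx_j|\le\varrho_j$. For $|\bx-\bx_j|\ge T\varrho_j$, where $T=C/\sqrt\delta$, the second entry is at most $e^{\sigma\Theta(\bx)-\kappa|\bx-\bx_j|}$. We may assume $\kappa T\ge4$.

Consider the $N+1$ shells $\varrho<|\bx-\bx_j|<T\varrho$ with $\varrho=D(2T)^l$, $l=0,\dots,N$. A source meets at most one of them, and they all lie in a ball of the size in (R2). Hence one shell meets no source. We choose $\varrho_j$ accordingly, and equal for periodic copies.

For $|\beta|\le\kappa/2$, the sum
\[
W=\sum_je^{\beta x_j}W_j
\]
converges and has exponent $\beta-\sigma A$. We use Kato's inequality, $\cG\min(f_0,f)\le1_{f<f_0}\,\cG f$ for constant $f_0$, in the sense of distributions. It gives $\cG W\le0$ outside the sources.

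Inside a source $i$, each $W_j$ is either constant or evaluated at distance at least $TD$ from $\bx_j$. Hence $\cG W\le C_\delta e^{\beta x+\sigma\Theta-D}$ there. The term $j=i$ alone gives $W\ge e^{\beta x+\sigma\Theta-C\ell}$. Thus $\cG W\le e^{-D/2}W$ everywhere.

Pairing this inequality with the positive adjoint eigenfunction gives $\mu(\beta-\sigma A)\le e^{-D/2}$. Taking $A_0\le\kappa/4$ proves Eq.~(\ref{mu}).

\subsection{Absence of resonances}

Let $\tau=L^{-2d-2}$, let $1_j$ be the indicator of cell $j$, and regard $\omega$ as a function of $V$. Equation~(\ref{master}) gives
\begin{equation}
\omega(V\pm\tau1_j)-\omega(V)\ge\pm\tau\langle1_j\rangle_p-C_\delta\tau^2 .
\label{semi}
\end{equation}
Exchanging the two states shows that these differences are at most $2\tau$ in modulus.

By Eq.~(\ref{semi}), the second difference
\[
S_j=\omega(V+\tau1_j)+\omega(V-\tau1_j)-2\omega(V)
\]
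is at least $-C_\delta\tau^2$. Its integral over the value of $V$ on cell $j$ telescopes and is at most $4\tau^2$. Since the single-site density is bounded, the nonnegative variable $S_j+C_\delta\tau^2$ has expectation at most $C_\delta\tau^2$. By Markov's inequality, all $S_j$ are below $\tau L^{-d}/4$ with probability at least $1-C_\delta\tau L^{2d}=1-C_\delta L^{-2}$.

Some cell $B$ has $\langle1_B\rangle_p\ge L^{-d}$. On the event just described, Eq.~(\ref{semi}) gives
\begin{equation}
w\equiv\omega(V)-\omega(V-\tau1_B)=[\omega(V+\tau1_B)-\omega(V)]-S_B\ \ge\ \tfrac12\tau L^{-d}.
\label{w}
\end{equation}

Let $q=\eps^21_B$, extended periodically. Let $-\lambda$ be the principal eigenvalue of $\cG-q$ on periodic functions, so that $0\le\lambda\le\eps^2$. We claim that
\begin{equation}
\lambda\ge w/(CL)\ge L^{-3d-3}/C .
\label{gap}
\end{equation}

The adjoint of $\cG$ with respect to $nu\,d\bx$ is given by $nu\,\cG^\dagger f=\nabla\cdot(nu\nabla f)+\bF\cdot\nabla f$. Take a periodic $h>0$ with $\cG^\dagger h=(q-\lambda)h$. By (E1), $|\nabla\ln h|\le C\eps$.

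Let $(s,\phi)$ be the difference between the states for $V-\tau1_B$ and $V$. Here $\phi$ is periodic, and we fix its additive constant so that $-CL\le\phi\le-1$. Multiply Eq.~(\ref{id}) by $h^2$ and integrate. On the right we obtain
\[
\int nu\,|\phi|\,\cG^\dagger(h^2)+O\Big(\int uh|\nabla h|\,(|s|+|\nabla s|)\Big),
\qquad
\cG^\dagger(h^2)=2(q-\lambda)h^2+2|\nabla h|^2 .
\]
The term $2|\nabla h|^2$ absorbs the factor $|\nabla h|$ in the error. So the right-hand side is at least
\[
\int nuh^2(2q-CL\lambda)-C\int uh^2(s^2+|\nabla s|^2).
\]
By Eq.~(\ref{diff}), the left-hand side is at most
\[
\int nph^2\big(-w+\tau1_B-\tfrac12|\nabla\phi|^2\big)+C\int uh^2(s^2+|\nabla s|^2).
\]
Equation~(\ref{weighted}) with $\varpi=uh^2$ now gives
\[
\int nph^2\big(w-\tau1_B+\tfrac12|\nabla\phi|^2\big)+2\int nuh^2q
\le CL\lambda\int nuh^2+C\int uh^2\big(w^2+\tau^21_B+\eps^2|\nabla\phi|^2\big).
\]
The gradient term on the right is absorbed because $\eps$ is small. The terms with $1_B$ are absorbed by $q$ because $\tau\ll\eps^2$, and $w^2\ll w$ because $w\le2\tau$. What remains is Eq.~(\ref{gap}).

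\subsection{Exponential bound}

Take $b=\kappa/4$. Equations (\ref{mu}) and (\ref{gap}) give $\mu(b)\le\lambda$ for large $L$. Let $y_b$ be the principal eigenfunction of $\cG$ at exponent $b$, and let $y_0$ be the periodic principal eigenfunction of $\cG-q$.

The ratio $\cG z/z=\cG\ln z+|\nabla\ln z|^2$ is convex in $\ln z$. Hence $z=\sqrt{y_by_0}$ satisfies
\[
\cG z\le\tfrac12[\mu(b)+q-\lambda]\,z\le qz .
\]
This function has exponent $b/2$, and $|\nabla\ln z|\le C$ by (E1). Normalize it by $\min_Bz=1$. On the copy $B+lL\ex$ we then have $z\ge1$ for $l\ge0$, and $z\le Ce^{lbL/2}$ for $l<0$.

Consider $\zeta=\min(1,z)$ on the cylinder obtained by unrolling the torus along $x$. It equals one for large $x$, and decays exponentially with its gradient as $x\to-\infty$. Kato's inequality gives $\cG\zeta\le1_{z<1}\,qz$.

Integrate Eq.~(\ref{gen}) with $f=\zeta$ over the cylinder. The flux of $\bF$ through any cross section equals $L^{-1}\int F_x$, so
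\[
-\frac1L\int F_x=\int_{\rm cylinder}nu\,\cG\zeta\le C\sum_{l<0}e^{lbL/2}\int_Bnu\le Ce^{-bL/2}\int np .
\]
The same argument with $-b$ bounds the flux of the opposite sign. Therefore $|g|\le CLe^{-\kappa L/8}$. This proves Eq.~(\ref{goal}) and the theorem. \hfill$\square$

\section{Regular potentials}\label{sec:regular}

A weak periodic potential does not destroy the stiffness. Suppose $V$ has period $L_p$ along each axis and $L$ is a multiple of $L_p$. By uniqueness, the stationary state is the periodic repetition of the state on a torus of side $L_p$. Equation~(\ref{lower}) then gives $\bar f_s\ge C^{-1}e^{-C\eps L_p}$ for every such $L$.

The sum $f_s+f_n$ nevertheless differs from one, even as the dissipation tends to zero. Consider $V=V_0\cos kx$. At fixed $k$, the implicit function theorem makes the state analytic in $V_0$ and $A$ near the uniform state. To first order in $V_0$, the amplitudes of $e^{ikx}$ in $r$ and $v_x$ are
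\[
\hat r=-\frac{V_0}{k^2+2-4A^2-4i\alpha A/k},\qquad \hat v=\left(2A+\frac{2i\alpha}{k}\right)\hat r .
\]
To second order, $\langle n\Gamma\rangle=0$ gives $\langle n-1\rangle=-2|\hat r|^2/(1+\nu)$. Averaging Eq.~(\ref{re}) and the current then gives
\[
\omega=1+A^2+\frac{|\hat r|^2}{2}\left(4A^2+\frac{4\alpha^2}{k^2}-k^2-\frac4{1+\nu}\right),\qquad
\langle j_x\rangle=2A|\hat r|^2 .
\]
For $\nu=0$, the first expression is the single-mode form of the expansion in Ref.~\onlinecite{janot}. As $A\to0$ we obtain, to order $V_0^2$, $f_n=2V_0^2/(k^2+2)^2$ and
\begin{equation}
f_s+f_n-1=\frac{4V_0^2}{(k^2+2)^2}\left\{1+\left(\frac{4\alpha^2}{k^2}-k^2-\frac4{1+\nu}\right)
\left(\frac1{k^2+2}-\frac{2\alpha^2}{k^2(k^2+2)^2}\right)\right\}.
\end{equation}
For $\alpha\to0$, the right-hand side tends to
\[
\frac{8V_0^2}{(k^2+2)^3}\,\frac{\nu-1}{\nu+1},
\]
which vanishes only at $\nu=1$. The recovery of the sum rule at small $c$ or large $\nu$ observed in Ref.~\onlinecite{gw} is therefore only approximate. The reason is that $\omega$ is a chemical potential and not an energy per particle. In addition, the particle number is set by the gain balance, however weak the gain is.

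\section{Conclusions}

In a weak bounded random potential, the frequency of a large nonequilibrium condensate is pinned. Up to exponentially small corrections, it does not respond to vector potentials below a threshold of order $\sqrt\delta$. The symmetrized stiffness stays positive, and its logarithm is of order $-\sqrt\delta L$ in every dimension. The mean current remains close to that of a clean superfluid. For $\delta^{5/2}\ll|A|\le A_0$, both fractions are therefore small at once. This turns the numerical observation of Ref.~\onlinecite{gw} into a theorem for weak disorder, and identifies the range of $A$ in which it occurs.

The result has several limits. It concerns the vortex-free state with uniform pumping and no noise. The allowed disorder $\delta_0$ depends on $c$ and $\nu$. Since the proof relies on rare regions, the asymptotic regime may require very large samples. It does not rule out the scaling of Ref.~\onlinecite{janot} at intermediate sizes, and it does not cover unbounded Gaussian disorder. Finally, the upper bounds in Eq.~(\ref{main}) are for finite $A$, as in the simulations of Refs.~\onlinecite{janot} and \onlinecite{gw}. In the limit $A\to0$ at fixed $L$, only the lower bound is established.

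It remains open whether $-L^{-1}\ln\bar f_s$ converges, and whether pinning ends at a sharp critical value of $A$, as it does in the scalar problem.

\end{document}
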